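\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}

\begin{document}
\title{Maximal Picard number and the Weil operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product of two curves of positive genus has maximal Picard number exactly when both Jacobians are isogenous to powers of one elliptic curve with complex multiplication. We deduce this from the fact that a nonzero tensor product of real matrices can be rational only if each factor is proportional to a rational matrix. The main example, the Fermat sextic, then comes down to one polynomial identity.
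\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety is called \emph{$\rho$-maximal} when its Picard number $\rho$ reaches the upper bound $h^{1,1}$. Beauville's study \cite{B} of these varieties is built around a criterion and an example:

\smallskip
(A) \emph{For curves $C,C'$ of genera $g,g'\geq 1$, the product $C\times C'$ is $\rho$-maximal if and only if $JC\sim E^g$ and $JC'\sim E^{g'}$ for some elliptic curve $E$ with complex multiplication.}

\smallskip
(B) \emph{The Fermat sextic curve $C_6$ satisfies $JC_6\sim(\C/\Z[\omega])^{10}$, where $\omega=e^{2\pi i/3}$. The varieties $C_6\times C_6$, $\mathrm{Sym}^2C_6$, $JC_6$ and the Fermat sextic surface are $\rho$-maximal.}

\smallskip
\noindent Here $\sim$ denotes isogeny. These are Propositions 5 and 7 and Corollary 1 of \cite{B}. The purpose of this note is to give them a simpler proof; the other examples in \cite{B} will not be discussed.

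The proof of (A) in \cite{B} expresses the N\'eron--Severi group through $\Hom(JC,JC')$, splits both Jacobians into simple factors, bounds the dimensions of their endomorphism algebras, and examines the case of equality. The parallel statement for abelian varieties goes back to Katsura \cite{K} and Lange \cite{L}. It can be phrased in terms of period matrices (\cite{BL}, Exercise 5.6.10); in that form Auffarth and Duque Franco \cite{AD} prove by linear algebra that quadratic periods imply $\rho$-maximality, and appeal to \cite{B} for the converse. We will read both implications of (A) off the entries of one matrix, without correspondences, Poincar\'e reducibility or endomorphism algebras.

There are two established routes to (B). Beauville decomposes the space of holomorphic forms on $C_6$ into three irreducible representations, and finds a map to an elliptic curve for each of them. Alternatively, one decomposes the cohomology of a Fermat variety into characters and follows their Galois orbits (\cite{KR}, \cite{S}; see \cite{ABB}, \S 3, for the sextic surface). We start from the same monomial forms, but simply write down an endomorphism of $JC_6$ which multiplies all of them by $6\sqrt{-3}$.

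\section{Generalities}

Let $X$ be a smooth projective variety. The \emph{Weil operator} is the real endomorphism of $H^*(X,\C)$ equal to $i^{p-q}$ on $H^{p,q}$. It commutes with pull-backs and respects cup-products. We write $w_X$ for its restriction to $H^1$, and $W_X$ for its restriction to $H^2$. An operator is \emph{rational} if it preserves rational cohomology.

\begin{prop}\label{weil}
A variety $X$ of dimension $n\geq 2$ is $\rho$-maximal if and only if $W_X$ is rational.
\end{prop}

\pr By the Lefschetz theorem on $(1,1)$-classes, $X$ is $\rho$-maximal if and only if $H^{1,1}=\ker(W_X-1)$ is defined over $\Q$. This holds when $W_X$ is rational. Conversely, $\ker(W_X+1)=H^{2,0}\oplus H^{0,2}$ is the orthogonal of $H^{1,1}$ for the nondegenerate rational form $(x,y)\mapsto x\cdot y\cdot h^{n-2}$, with $h$ ample. So if $H^{1,1}$ is defined over $\Q$, both eigenspaces of the involution $W_X$ are.\qed

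\section{Abelian varieties}

For a real number $\lambda>0$, put $E_\lambda:=\C/(\Z+\Z\, i\lambda)$. The curve $\C/(\Z+\Z\tau)$ has complex multiplication if and only if $\Q+\Q\tau$ is an imaginary quadratic field. Up to isogeny, these curves are therefore the $E_\lambda$ with $\lambda^2\in\Q$. The next statement is a coordinate-free form of a familiar fact about quadratic period matrices.

\begin{prop}\label{ab}
Let $A$ be an abelian variety of dimension $g\geq1$, and let $\lambda>0$. Then $\lambda w_A$ is rational if and only if $\lambda^2\in\Q$ and $A\sim E_\lambda^g$.
\end{prop}

\pr Write $A=V/\Lambda$. On $H^1(A,\R)=\Hom_\R(V,\R)$ the operator $w_A$ is the transpose of multiplication by $i$. So $\lambda w_A$ is rational if and only if multiplication by $i\lambda$ preserves $\Lambda_\Q:=\Lambda\otimes\Q$. This condition is invariant under isogeny, and holds for $E_\lambda^g$ when $\lambda^2\in\Q$.

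Conversely, assume that $i\lambda$ preserves $\Lambda_\Q$. Then so does $-\lambda^2$, hence $\lambda^2\in\Q$. Choose a $\C$-basis $e_1,\dots,e_g$ of $V$ contained in $\Lambda$. The lattice $\Lambda':=\bigoplus_k(\Z+\Z\,i\lambda)\,e_k$ lies in $\Lambda_\Q$, so $N\Lambda'\subset\Lambda$ for some integer $N\geq1$. Multiplication by $N$ gives an isogeny from $V/\Lambda'=E_\lambda^g$ to $A$.\qed

\section{Products of curves}

Curves are assumed smooth, projective and connected. The rational Hodge structures $H^1(C)$ and $H^1(JC)$ are isomorphic, so we may apply Proposition \ref{ab} to $JC$ with $w_C$ in place of $w_{JC}$. As in \cite{B}, we leave aside the trivial case where a factor has genus $0$.

\begin{prop}\label{prod}
For curves $C,C'$ of genera $g,g'\geq1$, there is equivalence between:

{\rm (i)} $C\times C'$ is $\rho$-maximal;

{\rm (ii)} $w_C\otimes w_{C'}$ is rational;

{\rm (iii)} $JC\sim E^g$ and $JC'\sim E^{g'}$ for some elliptic curve $E$ with complex multiplication.
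\end{prop}

\pr In the K\"unneth decomposition
\[H^2(C\times C')=H^2(C)\oplus H^2(C')\oplus\bigl(H^1(C)\otimes H^1(C')\bigr)\]
we have $W_{C\times C'}=1\oplus1\oplus(w_C\otimes w_{C'})$. Thus (i) and (ii) are equivalent by Proposition \ref{weil}.

Choose rational bases, so that $w_C$ and $w_{C'}$ become nonzero real matrices. Condition (ii) says that \emph{any entry of $w_C$ times any entry of $w_{C'}$ is rational}. Assume this, and let $\lambda$ be the absolute value of a nonzero entry of $w_{C'}$. Then $\lambda w_C$ is rational, so $\lambda^2\in\Q$ and $JC\sim E_\lambda^g$ by Proposition \ref{ab}. Now $(\lambda w_C)\otimes(\lambda w_{C'})$ is rational, and its first factor is rational and nonzero. Hence $\lambda w_{C'}$ is rational, and $JC'\sim E_\lambda^{g'}$. This proves (iii).

If (iii) holds, we may take $E=E_\lambda$ with $\lambda^2\in\Q$. Then $w_C\otimes w_{C'}=\lambda^{-2}(\lambda w_C)\otimes(\lambda w_{C'})$ is rational by Proposition \ref{ab}.\qed

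\begin{cor}\label{sym}
If $g\geq2$ and $C\times C$ is $\rho$-maximal, so are $JC$ and $\mathrm{Sym}^2C$.
\end{cor}

\pr The rational operator $w_C\otimes w_C$ induces $W_{JC}$ on $H^2(JC)=\wedge^2H^1(C)$. The rational operator $W_{C\times C}$ induces $W_{\mathrm{Sym}^2C}$ on $H^2(\mathrm{Sym}^2C)=H^2(C\times C)^{\mathfrak S_2}$.\qed

\medskip
In the terminology of \cite{B}, such a curve has \emph{maximal correspondences}. We turn to the example.

\begin{prop}\label{sextic}
The Jacobian of the curve $C_6:X^6+Y^6+Z^6=0$ is isogenous to $(\C/\Z[\omega])^{10}$. Consequently $C_6\times C_6$, $\mathrm{Sym}^2C_6$ and $JC_6$ are $\rho$-maximal.
\end{prop}

\pr Put $\zeta:=e^{\pi i/3}$ and $P(z):=3z+z^2-z^4-3z^5$. The number $P(\zeta^a)=6i\sin\frac{\pi a}{3}+2i\sin\frac{2\pi a}{3}$ equals $\sqrt{-3}$ times $4,2,0,-2,-4$ for $a=1,\dots,5$; that is,
\begin{equation}\label{P}
P(\zeta^a)=(6-2a)\sqrt{-3}\qquad(1\leq a\leq5).
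\end{equation}
In the affine coordinates $x=X/Z$, $y=Y/Z$, the usual basis of $H^{1,0}(C_6)$ consists of the ten forms
\[\eta_{abc}=x^{a-1}y^{b-1}\,\frac{dx}{y^5}\ ,\qquad a,b,c\geq1,\quad a+b+c=6 .\]
Let $r,s,t$ be the rational operators on $H^1(C_6)$ induced by the automorphisms sending $(x,y)$ to $(\zeta x,y)$, $(x,\zeta y)$ and $(\zeta^{-1}x,\zeta^{-1}y)$. They multiply $\eta_{abc}$ by $\zeta^a$, $\zeta^b$ and $\zeta^c$ respectively. By (\ref{P}), the rational operator $\theta:=P(r)+P(s)+P(t)$ multiplies every $\eta_{abc}$ by
\[\bigl(18-2(a+b+c)\bigr)\sqrt{-3}=6\sqrt{-3}\ .\]
The real operators $\theta$ and $6\sqrt3\,w_{C_6}$ agree on $H^{1,0}$, so they are equal. Thus $\sqrt3\,w_{C_6}$ is rational, and Proposition \ref{ab} gives $JC_6\sim(\C/\Z[\sqrt{-3}])^{10}\sim(\C/\Z[\omega])^{10}$. Proposition \ref{prod} and Corollary \ref{sym} give the rest.\qed

\medskip
To pass from the curve to the surface we use, as does \cite{B}, the map of Shioda and Katsura \cite{SK}.

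\begin{cor}
The surface $S_6:X^6+Y^6+Z^6+T^6=0$ is $\rho$-maximal.
\end{cor}

\pr In affine coordinates on $C_6$, consider the rational map
\[C_6\times C_6\dashrightarrow S_6\ ,\qquad\bigl((x,y),(x',y')\bigr)\mapsto(x:y:ix':iy').\]
The image point determines $x/y$ and $x'/y'$, so the map is generically finite, hence dominant. After blowing up points we obtain a surjective morphism $f:\hat S\to S_6$. Each blow-up adds $1$ to both $\rho$ and $h^{1,1}$, so $\hat S$ is $\rho$-maximal and $W_{\hat S}$ is rational. The map $f^*$ is injective, is defined over $\Q$, and commutes with the Weil operators. Therefore $W_{S_6}$ is rational.\qed

\begin{rem}
The polynomial $P$ comes from Eisenstein's finite Fourier expansion of the sawtooth function, familiar in the theory of Dedekind sums \cite{RG}:
\[\sum_{k=1}^{d-1}\cot\frac{\pi k}{d}\;e^{2\pi ika/d}=i\,(d-2a)\qquad(0<a<d).\]
Using it in place of (\ref{P}), with $\zeta=e^{2\pi i/d}$, we get the Weil operator of the Fermat curve $C_d$ of any degree $d\geq3$:
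\[w_{C_d}=\frac1d\sum_{k=1}^{d-1}\cot\frac{\pi k}{d}\;(r^k+s^k+t^k)\ .\]
For $d=6$ the cotangents lie in $\Q\sqrt3$, which is the reason behind Proposition \ref{sextic}. For $d=4$ they are rational, and we recover the classical isogeny $JC_4\sim(\C/\Z[i])^3$.
\end{rem}

\end{document}
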